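\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Critical points of $E_2$]{A direct count of the critical points of the Eisenstein series of weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lin proved that the Eisenstein series $E_2(\tau)$ has at most one critical point in each translate of the basic fundamental domain $F_0$ of $\Gamma_0(2)$, decided which translates contain one, and showed that the images of these points in $F_0$ are dense in three smooth curves. We give a short proof of these results. The counting uses only the Fourier expansion and the transformation law of $E_2(\tau)$, together with one application of the argument principle. According as the translate is bounded or not, its three sides contribute $1+1-1$ or $1+0-1$.
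\end{abstract}
\maketitle

\section{Introduction}

The zeros of a modular form are counted by the valence formula, whose proof rests on the cancellation between equivalent sides of a fundamental domain. For the Eisenstein series of weight two and its derivative this cancellation fails, and the number of zeros varies from one fundamental domain to another. The purpose of this paper is to show that for the derivative, each side can nevertheless be evaluated exactly.

Let $\mathbb H=\{\tau\,|\,\im\tau>0\}$, $q=e^{2\pi i\tau}$ and $\sigma_k(n)=\sum_{d|n}d^k$. The series
\begin{equation}\label{qexp}
E_2(\tau)=1-24\sum_{n=1}^\infty\sigma_1(n)q^n
\end{equation}
obeys the classical law (see e.g.\ \cite{Z})
\begin{equation}\label{law}
E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)-\frac{6ic}{\pi}(c\tau+d),\quad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\mathbb Z),
\end{equation}
where $\gamma\tau=\frac{a\tau+b}{c\tau+d}$. The subgroup $\Gamma_0(2)$, defined by $2|c$, has the fundamental domain
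\[
F_0:=\{\tau\in\mathbb H\ |\ 0\le\re\tau\le1,\ |\tau-\tfrac12|\ge\tfrac12\}.
\]
This is the hyperbolic triangle with vertices $0,1,\infty$, and we write $\mathring F_0$ for its interior. The fundamental domains in question are its translates $\gamma(F_0)$. The first statement comprises Theorems 1.1 and 1.2 of Chen and Lin \cite{CL}.

\begin{theorem}\label{count}
Let $\gamma\in\Gamma_0(2)$ have bottom row $(c,d)$. If $c=0$, then $E_2$ has no critical point in $\gamma(F_0)$. If $c\ne0$, then it has exactly one, which is a simple zero of $E_2'$ and lies in $\gamma(\mathring F_0)$.
\end{theorem}

Moving the critical points back to $F_0$ produces the set
\[
\mathcal C:=\{\tau\in F_0\ |\ E_2'(\gamma\tau)=0\text{ for some }\gamma\in\Gamma_0(2)\}.
\]
It is described in terms of $E_4(\tau)=1+240\sum_{n\ge1}\sigma_3(n)q^n$ by the equation
\begin{equation}\label{param}
C=\tau-\frac{6i}{\pi\big(E_2(\tau)\pm\sqrt{E_4(\tau)}\big)},
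\end{equation}
which is required to hold for at least one choice of sign. (In \cite{CL} it is written with $\eta_1=\frac{\pi^2}{3}E_2$ and $g_2=\frac{4\pi^4}{3}E_4$.) The second statement is \cite[Theorem 1.3]{CL}, together with the existence and smoothness assertions that go with it.

\begin{theorem}\label{curves}
For every $C\in\mathbb R\setminus\{0,1\}$, equation \eqref{param} has exactly one solution $\tau(C)$ in $F_0$, and $\tau(C)\in\mathring F_0$. On each of the intervals $(-\infty,0)$, $(0,1)$, $(1,+\infty)$ the map $C\mapsto\tau(C)$ is a real-analytic embedding, so the respective images $\mathcal C_-,\mathcal C_0,\mathcal C_+$ are smooth curves. Moreover,
\begin{gather}
\mathcal C=\left\{\tau(-d/c)\ \middle|\ \left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(2),\ c\ne0\right\},\label{setC}\\
\overline{\mathcal C}\cap F_0=\mathcal C_-\cup\mathcal C_0\cup\mathcal C_+.\label{closure}
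\end{gather}
\end{theorem}

We also recover \cite[Corollary 1.5]{CL}.

\begin{corollary}\label{line}
For some $y_0\in(\frac5{24},\frac1{2\sqrt3})$, the real function $y\mapsto E_2(\frac12+iy)$ has positive derivative on $(0,y_0)$ and negative derivative on $(y_0,+\infty)$.
\end{corollary}

Let us recall the earlier approaches. In \cite{CL}, the point $\tau(C)$ is a limit of zeros of a pre-modular form of weight $3$. Those zeros are located with the help of a non-existence theorem for a mean field equation, and the smoothness of the curves uses a simple-zero theorem from the study of Painlev\'e VI. Bonk \cite{B} later studied the critical points of $E_2,E_4,E_6$ as poles of polymorphic functions, which he identified with conformal maps between circular triangles; see also Steinmetz \cite{S} for these maps and their Schwarzian derivatives. Gun and Oesterl\'e \cite{GO} counted the critical points of $E_k$ for $k\ge4$, and Chen \cite{C} treated $E_6$ on the domains $\gamma(F_0)$ by a continuity method. Van Ittersum and Ringeling \cite{IR} counted zeros of quasimodular forms in translates of the standard fundamental domain of $SL(2,\mathbb Z)$. For $E_2'$, their count changes when $|d/c|$ crosses a certain number between $5$ and $6$.

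No such threshold occurs on $F_0$, and there the count needs no differential equation, conformal map, deformation or numerical estimate. For a nonzero \emph{real} row vector $v=(c,d)$, define holomorphic functions on $\mathbb H$ by
\begin{equation}\label{def}
\begin{aligned}
H_v(\tau)&:=(c\tau+d)^2E_2(\tau)-\tfrac{6ic}{\pi}(c\tau+d),\\
W_v(\tau)&:=i(c\tau+d)^2H_v'(\tau).
\end{aligned}
\end{equation}
If $v$ is the bottom row of $\gamma\in SL(2,\mathbb Z)$, then differentiating \eqref{law} gives
\begin{equation}\label{pull}
W_v(\tau)=iE_2'(\gamma\tau).
\end{equation}
As $W_{tv}=t^4W_v$, it is enough to consider the vectors
\[
v_C:=(1,-C)\quad(C\in\mathbb R),\qquad v_\infty:=(0,1).
\]
The results above will be deduced from the following one.

\begin{theorem}\label{key}
If $C\in\{0,1,\infty\}$, then $W_{v_C}$ has no zero in $F_0$. If $C\in\mathbb R\setminus\{0,1\}$, then it has exactly one, which is simple and lies in $\mathring F_0$.
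\end{theorem}

The observation behind the proof is that for $cd\ne0$, \emph{the imaginary part of $H_v$ is strictly monotone along the whole imaginary axis}. This forces $W_v$ to make exactly one turn around the origin there. Every side of $F_0$ is equivalent to this axis, so it only remains to add three numbers.

\begin{remark}
For real $C$, the function $W_{v_C}$ is the function $f_C$ of \cite{CL} times a nowhere vanishing factor. Thus Theorem \ref{key} amounts to \cite[Theorem 3.1]{CL}, which is the difficult step of that paper. The real parameter $C$, the use of the imaginary axis to exclude zeros on $\partial F_0$, and the slit in Lemma \ref{embed} are ideas from \cite{CL}, but none of the results of that paper is assumed. Following an argument by means of the sign of an imaginary part is a standard device, applied to quasimodular forms in \cite{IR}. What we add is the evaluation in Lemma \ref{axis} and the count that results from it. We do not treat the further results of \cite{CL} on pre-modular forms, Green functions and the finer geometry of the curves.
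\end{remark}

Section 2 contains the proof of Theorem \ref{key}. Theorem \ref{count} and Corollary \ref{line} are derived in Section 3, and Theorem \ref{curves} in Section 4.

\section{Zeros of $W_v(\tau)$}

In this section, the only properties of $E_2$ that we use are \eqref{qexp} and \eqref{law}. We begin with the effect of the modular group.

\begin{lemma}\label{mod}
For $\gamma\in SL(2,\mathbb Z)$ we have
\[
H_v(\gamma\tau)=H_{v\gamma}(\tau),\qquad W_v(\gamma\tau)=W_{v\gamma}(\tau).
\]
\end{lemma}

\begin{proof}
Let $(r,s)$ be the bottom row of $\gamma$, and put $v\gamma=(c',d')$, $j=r\tau+s$, $m=c'\tau+d'$. Then $c\cdot\gamma\tau+d=m/j$. From $v=(c',d')\gamma^{-1}$ we get $c=c's-d'r$, that is, $rm+c=c'j$. Hence \eqref{law} yields
\[
H_v(\gamma\tau)=m^2E_2(\tau)-\frac{6i}{\pi}\,\frac{m(rm+c)}{j}=H_{v\gamma}(\tau).
\]
Differentiating gives $j^{-2}H_v'(\gamma\tau)=H_{v\gamma}'(\tau)$. Now multiply by $im^2$.
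\end{proof}

Next we record the behavior at the cusp $\infty$. By \eqref{def},
\begin{equation}\label{Hprime}
H_v'(\tau)=(c\tau+d)^2E_2'(\tau)+2c(c\tau+d)E_2(\tau)-\tfrac{6ic^2}{\pi}.
\end{equation}
Let $y=\im\tau\to+\infty$ with $v$ fixed. Since $E_2=1+O(q)$ and $iE_2'=48\pi q+O(q^2)$, we have, uniformly for $0\le\re\tau\le1$,
\begin{equation}\label{cusp}
W_v(\tau)=\begin{cases}2c^4y^3\,(1+o(1))&\text{if }c\ne0,\\ 48\pi d^4q\,(1+o(1))&\text{if }c=0.\end{cases}
\end{equation}

The following lemma is the main step.

\begin{lemma}\label{axis}
We have $W_v(iy)\ne0$ for all $y>0$. As $y$ runs from $0$ to $+\infty$, the argument of $W_v(iy)$ changes by $2\pi\sgn(cd)$, where $\sgn0=0$.
\end{lemma}

\begin{proof}
By \eqref{qexp}, the function $e(y):=E_2(iy)$ is real and $e'(y)>0$. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $S(iy)=i/y$ and $vS=(d,-c)$. Taking $\gamma=S$ and $\tau=i$ in \eqref{law} gives $e(1)=3/\pi$. Thus $e(y)>0$ for $y\ge1$.

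\textbf{Case 1.} $cd=0$.

If $c=0$, then $W_v(iy)=d^4e'(y)>0$. If $d=0$, then Lemma \ref{mod} gives $W_v(i/y)=W_{(0,-c)}(iy)>0$. So the argument is constant.

\textbf{Case 2.} $\epsilon:=\sgn(cd)\ne0$.

Write $W_v(iy)=(d+icy)^2D_v(y)$, where
\[
D_v(y):=\frac{\partial}{\partial y}H_v(iy)=(d+icy)^2e'(y)+2ic(d+icy)e(y)+\frac{6c^2}{\pi}.
\]
From this expression,
\begin{equation}\label{D}
\im D_v(y)=2cd\,\big(ye'(y)+e(y)\big),\qquad D_v(y)\sim-2c^2y\quad(y\to+\infty).
\end{equation}
Differentiating $H_v(i/y)=H_{(d,-c)}(iy)$ gives $D_v(1/y)=-y^2D_{(d,-c)}(y)$. Applying \eqref{D} to $(d,-c)$, we obtain
\begin{equation}\label{Dinv}
\im D_v(1/y)=y^2\im D_v(y),\qquad D_v(1/y)\sim2d^2y^3\quad(y\to+\infty).
\end{equation}
Therefore $D_v(y)$ lies in the open half-plane $\{\epsilon\im z>0\}$: by \eqref{D} when $y\ge1$, and then by \eqref{Dinv} when $y\le1$. By the two asymptotic formulas, its principal argument tends to $0$ as $y\to0$ and to $\epsilon\pi$ as $y\to+\infty$.

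The factor $(d+icy)^2=d^2-c^2y^2+2icdy$ lies in the same half-plane, and its argument has the same two limits. Hence the product never vanishes, and its argument changes by $2\pi\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $R=\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$. The map $R\tau=\frac1{1-\tau}$ permutes the vertices of $F_0$ in the order $\infty\mapsto0\mapsto1\mapsto\infty$, so it has order three and preserves $F_0$. For $T>1$, cut off the three cusps by setting
\[
K_T:=F_0\setminus\bigcup_{k=0}^2R^k\big(\{\im\tau>T\}\big).
\]
Let $L_T$ be the path going horizontally from $1+iT$ to $iT$, and then down the imaginary axis to $i/T=R(1+iT)$. The positively oriented boundary of the compact set $K_T$ consists of $L_T$, $R(L_T)$ and $R^2(L_T)$.

Fix $v$. By Lemma \ref{mod} we have $W_v\circ R^k=W_{vR^k}$. So \eqref{cusp} and Lemma \ref{axis}, applied to $v$, $vR$ and $vR^2$, show that for large $T$ all zeros of $W_v$ in $F_0$ are interior points of $K_T$. By the argument principle, their number with multiplicity is
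\[
N(v)=\frac1{2\pi}\sum_{k=0}^2\Delta_{L_T}\arg W_{vR^k},
\]
where $\Delta_{L_T}\arg$ denotes the change of argument along $L_T$.

Now let $T\to+\infty$. By \eqref{cusp}, the change of $\arg W_{(c,d)}$ along the horizontal part of $L_T$ tends to $0$ if $c\ne0$, and to $-2\pi$ if $c=0$. By Lemma \ref{axis}, the change along the vertical part tends to $-2\pi\sgn(cd)$. Hence
\[
N(v)=w(v)+w(vR)+w(vR^2),\qquad
w(c,d):=\begin{cases}-\sgn(cd)&\text{if }c\ne0,\\-1&\text{if }c=0.\end{cases}
\]
For $v=v_C$ with $C$ real, the three vectors are $(1,-C)$, $(C,1-C)$, $(C-1,1)$. For $v=v_\infty$ they are $(0,1)$, $(-1,1)$, $(-1,0)$. This gives
\[
\begin{array}{c|r}
C&N(v_C)\\\hline
C<0&-1+1+1=1\\
0<C<1&1-1+1=1\\
C>1&1+1-1=1
\end{array}
\qquad\qquad
\begin{array}{c|r}
C&N(v_C)\\\hline
0&0-1+1=0\\
1&1+0-1=0\\
\infty&-1+1+0=0
\end{array}
\]
and the theorem follows.
\end{proof}

\section{Critical points of $E_2(\tau)$}

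For $C\in\mathbb R\setminus\{0,1\}$, let $\tau(C)$ denote the zero of $W_{v_C}$ in $F_0$. We will see in Section 4 that this agrees with the notation of Theorem \ref{curves}.

\begin{proof}[Proof of Theorem \ref{count}]
By \eqref{pull}, $\gamma$ maps the zeros of $W_{(c,d)}$ in $F_0$ onto the zeros of $E_2'$ in $\gamma(F_0)$, preserving multiplicities. If $c=0$, then $(c,d)=\pm v_\infty$, and there are none by Theorem \ref{key}. If $c\ne0$, then $(c,d)=c\,v_{-d/c}$. Here $-d/c\notin\{0,1\}$, because $c$ is even and $d$ is odd. So the only critical point in $\gamma(F_0)$ is
\begin{equation}\label{point}
\gamma\big(\tau(-d/c)\big)\in\gamma(\mathring F_0),
\end{equation}
and it is a simple zero of $E_2'$.
\end{proof}

For the remaining statements we need two textbook facts about $E_4$. Put $\rho=e^{\pi i/3}$.

\medskip
\noindent\textbf{Theorem A.} (See e.g.\ \cite{Z}.) \emph{Ramanujan's identity $E_2'=\frac{\pi i}{6}(E_2^2-E_4)$ holds. The zeros of $E_4$ form the $SL(2,\mathbb Z)$-orbit of $\rho$; in particular, $\rho$ is its only zero in $F_0$.}
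\medskip

\begin{proof}[Proof of Corollary \ref{line}]
Put $h(y)=E_2(\frac12+iy)$. The matrix $\gamma=\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)$ sends $\frac12+iy$ to $\frac12+\frac i{4y}$. So the line $\re\tau=\frac12$ lies in $F_0\cup\gamma(F_0)$, and $h'$ has at most one zero by Theorem \ref{count}. It suffices to show that $h'(\frac5{24})>0>h'(\frac1{2\sqrt3})$.

By \eqref{law} we have $h(\frac1{4y})=-4y^2h(y)+\frac{24}{\pi}y$, whence
\begin{equation}\label{h}
\tfrac1{4y^2}\,h'(\tfrac1{4y})=8yh(y)+4y^2h'(y)-\tfrac{24}{\pi}.
\end{equation}
Take $y=\frac{\sqrt3}2$. Then \eqref{law} and $R\rho=\rho$ give $h(y)=\frac{2\sqrt3}{\pi}$, and Theorem A gives $h'(y)=-\frac2\pi$. So \eqref{h} equals $-\frac6\pi<0$. Next take $y=\frac65$. Then $|q|<10^{-3}$, so \eqref{qexp} and $\sigma_1(n)\le n^2$ give $h(y)>0.97$ and $|h'(y)|<0.16$. So \eqref{h} exceeds $9.3-1-7.7>0$.
\end{proof}

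\section{Smoothness of the curves and density}

Substituting Ramanujan's identity into \eqref{Hprime}, we find for real $C$ that
\begin{equation}\label{factor}
W_{v_C}(\tau)=\frac\pi6(\tau-C)^4\left[E_4(\tau)-\Big(\frac{6i}{\pi(\tau-C)}-E_2(\tau)\Big)^2\right].
\end{equation}
Thus \eqref{param} is equivalent to $W_{v_C}(\tau)=0$. By Theorem \ref{key}, for $C\ne0,1$ its only solution in $F_0$ is $\tau(C)\in\mathring F_0$.

\begin{lemma}\label{embed}
The map $C\mapsto\tau(C)$ is a real-analytic embedding on each component of $\mathbb R\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
The zero $\tau(C_0)$ is simple and interior. So for $C$ near $C_0$, the implicit function theorem provides a zero of $W_{v_C}$ in $\mathring F_0$ depending analytically on $C$. By uniqueness it is $\tau(C)$. Hence the map is real-analytic.

Since $v_{1/(1-C)}R$ is a multiple of $v_C$, Lemma \ref{mod} and uniqueness give
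\[
\tau\Big(\frac1{1-C}\Big)=\frac1{1-\tau(C)}.
\]
The map $C\mapsto\frac1{1-C}$ permutes the three components cyclically, so we may restrict ourselves to $C<0$.

Consider the slit $\ell=\{\frac12+iy\,|\,y\ge\frac{\sqrt3}2\}$, on which $E_2$ and $E_4$ are real. There $E_4\ge0$, because $E_4$ vanishes only at the endpoint $\rho$ and tends to $1$ at infinity. If $\tau(C)\in\ell$, then taking real parts in \eqref{param} gives $C=\frac12$. Therefore $\mathcal C_-$ lies in the simply connected domain $U=\mathring F_0\setminus\ell$, where $E_4$ has no zeros and so has a holomorphic square root $g$. By \eqref{factor},
\[
\frac{6i}{\pi(\tau(C)-C)}-E_2(\tau(C))=\pm g(\tau(C)),\qquad C<0.
\]
As $g\neq0$, the sign is constant by continuity, and we choose $g$ so that it is $+$. Then $E_2+g\ne0$ on $\mathcal C_-$, so the function
\[
\phi(\tau):=\tau-\frac{6i}{\pi(E_2(\tau)+g(\tau))}
\]
is holomorphic near $\mathcal C_-$. It satisfies $\phi(\tau(C))=C$ for all $C<0$. Thus $C\mapsto\tau(C)$ is injective with a continuous inverse, and $\phi'(\tau(C))\tau'(C)=1$ shows that its derivative never vanishes.
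\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Only \eqref{setC} and \eqref{closure} remain, and \eqref{setC} follows from \eqref{point}. Every fraction $m/2^k$ with $m$ odd and $k\ge1$ occurs as $-d/c$ in \eqref{setC}, and these fractions are dense in $\mathbb R$. Since $\tau(C)$ is continuous, $\mathcal C$ is a dense subset of $\mathcal C_-\cup\mathcal C_0\cup\mathcal C_+$. Finally, Theorem \ref{key} says that
\[
\mathcal C_-\cup\mathcal C_0\cup\mathcal C_+=\{\tau\in F_0\ |\ W_v(\tau)=0\text{ for some unit vector }v\in\mathbb R^2\}.
\]
This set is closed in $F_0$, because the unit circle is compact and $W_v(\tau)$ is continuous in $(v,\tau)$. This proves \eqref{closure}.
\end{proof}

\end{document}
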